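# A short proof of the Kleinbock–Margulis theorem, without flags

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that nondegenerate manifolds are strongly extremal. The new step is a proof of quantitative non-divergence that uses no flags of sublattices and no induction. We cut the cusp into dyadic layers. On each layer, the small sublattice of a suitable rank is unique, so one application of Vitali's covering lemma bounds the measure of the layer.

## 1. Introduction

Let $U\subset\mathbb R^d$ be open and let $f=(f_1,\dots,f_n):U\to\mathbb R^n$ be of class $C^m$. A point $x\in U$ is *$l$-nondegenerate*, where $l\le m$, if the partial derivatives of $f$ at $x$ of orders $1,\dots,l$ span $\mathbb R^n$. It is *nondegenerate* if this holds for some $l$. For $q\in\mathbb Z^n$ put $\Pi_+(q)=\prod_i\max(1,|q_i|)$.

**Theorem 1** (Kleinbock–Margulis [KM, Theorem A]). *Suppose that almost every point of $U$ is nondegenerate. Then for almost every $x\in U$ and every $\varepsilon>0$, the inequality*
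$$|p+q\cdot f(x)|\le \Pi_+(q)^{-1-\varepsilon}\tag{1}$$
*has only finitely many solutions $(p,q)\in\mathbb Z\times\mathbb Z^n$. That is, $f(U)$ is strongly extremal.*

This contains Mahler's conjecture, proved by Sprindžuk [Sp], and the conjectures of Baker and Sprindžuk.

### Previous proofs

The proof in [KM] has three parts:

1. a sublevel estimate for linear combinations of $1,f_1,\dots,f_n$;
2. a quantitative non-divergence theorem in the space of lattices;
3. a Borel–Cantelli argument.

The core is the second part, which develops work of Margulis [M] and Dani [D]. It attaches a flag of sublattices to most points. The construction is an induction on the length of a poset, with a Besicovitch covering at every step. The extensions in [KLW], [K] and [DFSU] build on this machinery. De Saxcé [dS] gave a different proof of the second part, using Harder–Narasimhan filtrations and Grayson polygons. The versions in [K] and [dS] are the most streamlined ones I know.

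Beresnevich [B] proved ordinary extremality without non-divergence, but his method is not known to give the multiplicative statement; see [BK, §3]. The sharper multiplicative theorems of [BKM] and [CSTY] use quantitative non-divergence as an input.

### What is new

We prove Theorem 1 as stated, in every dimension and with no extra smoothness.

* **Non-divergence (§2).** This is the main contribution, and to my knowledge the argument is new. Each point is assigned one subspace and one ball. There are no flags or filtrations, no marked points, no induction and no Besicovitch theorem.
* **The sublevel estimate (§3).** One compactness argument for polynomials reduces it to a classical one-variable lemma. This removes the induction on $d$ in [KM, Lemma 3.3] and gives the exponent $1/l$ instead of $1/(dl)$.

The last part (§4) is essentially that of [KM], and is included in full.

For lattices in $\mathbb R^N$, our intermediate non-divergence estimate has exponent $2\alpha/N$, whereas [KM, Theorem 5.2] has $\alpha$. This costs nothing in Theorem 1, for which any positive exponent suffices.

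Several ingredients are old. Lemma 2 is the submodularity inequality of Stuhler [St] and Grayson [G]. Combining it with concave quadratic weights is an idea of Eskin, Margulis and Mozes [EMM, §5], who used it for systems of integral inequalities. Lemma 4 is classical; see [CCW] and [KM, §3]. Comparison with Taylor polynomials is also used in [KLW] and [DFSU]. Everything we need is proved below from textbook facts.

### Notation

We write $|E|$ for Lebesgue measure, $\|v\|$ for the Euclidean norm, and $\|g\|_B=\sup_B|g|$. Balls are open and Euclidean, and $cB$ is the ball concentric with $B$ with $c$ times its radius.

Let $C\ge1$ and $\alpha>0$. As in [KM], a bounded continuous function $g$ is *$(C,\alpha)$-good* on an open set $\Omega$ if
$$\bigl|\{x\in B:\ |g(x)|<\theta\|g\|_B\}\bigr|\le C\theta^\alpha|B|\qquad\text{for all balls }B\subset\Omega\text{ and all }\theta>0.$$

We use Vitali's lemma in its finite form: *any finite family of balls has a pairwise disjoint subfamily whose threefold dilates cover every ball of the family.* (Select the balls greedily, in order of decreasing radius.)

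## 2. Non-divergence, one layer at a time

Let $N\ge2$, let $B\subset\mathbb R^d$ be a ball, and let $h:\overline{3B}\to GL_N(\mathbb R)$ be continuous. The letters $V,W$ always denote rational subspaces of $\mathbb R^N$. If $v_1,\dots,v_k$ is a basis of $V\cap\mathbb Z^N$, put
$$D_V(x)=\operatorname{vol}\bigl(h(x)v_1,\dots,h(x)v_k\bigr),$$
the $k$-dimensional volume of the parallelepiped spanned by these vectors. This does not depend on the basis. Put $D_{\{0\}}=1$.

**Lemma 2.** *At every point, $D_{V\cap W}\,D_{V+W}\le D_V\,D_W$.*

*Proof.* Take a basis of $V\cap W\cap\mathbb Z^N$. Extend it to a basis of $V\cap\mathbb Z^N$, and also to a basis of $W\cap\mathbb Z^N$. Applying $h(x)$ gives lists of vectors $\mathbf u$, $(\mathbf u,\mathbf v)$ and $(\mathbf u,\mathbf v')$. The list $(\mathbf u,\mathbf v,\mathbf v')$ is a basis of a finite-index subgroup of $h(x)((V+W)\cap\mathbb Z^N)$. Hence
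$$\frac{D_{V+W}}{D_V}\le\frac{\operatorname{vol}(\mathbf u,\mathbf v,\mathbf v')}{\operatorname{vol}(\mathbf u,\mathbf v)}\le\frac{\operatorname{vol}(\mathbf u,\mathbf v')}{\operatorname{vol}(\mathbf u)}=\frac{D_W}{D_{V\cap W}}.$$
For the middle inequality, each ratio is the product of the distances from the vectors of $\mathbf v'$ to the span of their predecessors in the list. Inserting $\mathbf v$ can only decrease these distances. ∎

**Theorem 3.** *Let $\rho>0$. Suppose that for every $V\ne\{0\}$:*

*(a) $D_V$ is $(C,\alpha)$-good on $3B$;*

*(b) $\|D_V\|_B\ge\rho^{\dim V}$.*

*Then for every $\delta>0$,*
$$\bigl|\{x\in B:\ \|h(x)v\|<\delta\text{ for some }v\in\mathbb Z^N\setminus\{0\}\}\bigr|\le C'(\delta/\rho)^{2\alpha/N}|B|,$$
*where $C'$ depends only on $d,N,C,\alpha$.*

The classical case of unimodular lattices in the plane is easy, because such a lattice has at most one short direction. In higher dimensions this uniqueness fails. However, Lemma 2 shows that two small subspaces of the same dimension force the lattice much deeper into the cusp. We restore uniqueness by looking only at points of a given depth.

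*Proof.* Replacing $h$ by $h/\rho$ and $\delta$ by $\delta/\rho$, we may assume $\rho=1$. Put $w(k)=k(N+1-k)$. Then $w(0)=0$, $w(k)\ge w(1)=N\ge2$ for $1\le k\le N$, and
$$w(k-i)+w(k+i)=2w(k)-2i^2.\tag{2}$$
For $t>0$ let
$$S(t)=\{x\in B:\ D_V(x)<t^{w(\dim V)}\text{ for some }V\}.$$
These sets are open and shrink as $t$ decreases. Their intersection is empty. Indeed, the Gram determinant of independent integer vectors is at least $1$, so $D_V(x)\ge\|h(x)^{-1}\|_{\rm op}^{-\dim V}$ for all $V$.

Fix $0<t\le1$. The layer $S(2t)\setminus S(t)$ is the union, over $1\le k\le N$, of the Borel sets
$$E_k=\{x\in B\setminus S(t):\ D_V(x)<(2t)^{w(k)}\text{ for some }V\text{ of dimension }k\}.$$
Fix $k$, and write $E=E_k$, $w=w(k)$ and
$$a=(2t)^w,\qquad b=2^{-w}t^{w-2}.$$
Thus $b<1$, $ab=t^{2w-2}$ and $a/b=4^wt^2$. We claim that
$$|E|\le 9^dC\,(a/b)^\alpha|B|.\tag{3}$$
This is trivial if $a\ge b$, so assume $a<b$.

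**Step 1: a gap.** *If $y\in E$, $\dim V=k$ and $D_V(y)\le b$, then $D_V(y)<a$.*

Since $y\in E$, some $W$ of dimension $k$ has $D_W(y)<a$. Suppose $V\ne W$. Then $V\cap W$ and $V+W$ have dimensions $k-i$ and $k+i$ for some $i\ge1$. Since $y\notin S(t)$, Lemma 2 and (2) give
$$ab>D_V(y)D_W(y)\ge D_{V\cap W}(y)D_{V+W}(y)\ge t^{2w-2i^2}\ge t^{2w-2}=ab.$$
This is absurd, so $V=W$.

**Step 2: every $x\in E$ is the centre of a ball in which $E$ is sparse.**

Choose $V$ of dimension $k$ with $D_V(x)<a$. If $R$ is the radius of $B$, then $B\subset B(x,2R)\subset3B$. The function $r\mapsto\|D_V\|_{B(x,r)}$ is continuous on $(0,2R]$. It tends to $D_V(x)<b$ as $r\to0$, and by (b) it is at least $1>b$ at $r=2R$.

So there is a ball $B_x\subset3B$, centred at $x$, with $\|D_V\|_{B_x}=b$. By Step 1, $D_V<a$ on all of $E\cap B_x$. By (a),
$$|E\cap B_x|\le C(a/b)^\alpha|B_x|.$$

**Step 3: covering.**

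Let $K\subset E$ be compact, and cover it by finitely many of the balls $\frac13B_x$. Vitali's lemma gives disjoint balls $\frac13B_{x_i}\subset 3B$ such that the $B_{x_i}$ cover $K$. Then $\sum_i|B_{x_i}|\le3^d|3B|=9^d|B|$, and
$$|K|\le\sum_i|E\cap B_{x_i}|\le9^dC(a/b)^\alpha|B|.$$
Taking the supremum over $K$ proves (3).

**Conclusion.** Summing (3) over $k$ gives $|S(2t)\setminus S(t)|\le C_1t^{2\alpha}|B|$ for $0<t\le1$, with $C_1=C_1(d,N,C,\alpha)$. Let $0<\tau\le1$ and sum over $t=\tau/2,\tau/4,\dots$. Since $\bigcap_tS(t)=\varnothing$, we get
$$|S(\tau)|\le C'\tau^{2\alpha}|B|.$$
Taking $C'\ge1$, this also holds for $\tau>1$. Finally, if $\|h(x)v\|<\delta$ for a nonzero integer vector $v$, then $D_{\mathbb Rv}(x)<\delta$. As $w(1)=N$, this gives $x\in S(\delta^{1/N})$. ∎

## 3. The sublevel estimate

**Lemma 4.** *Let $j\ge1$, and let $u$ be a $C^j$ function on a bounded interval $I$, with $|u^{(j)}|\ge A>0$ on $I$. Then for every $\delta>0$,*
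$$|\{s\in I:|u(s)|<\delta\}|\le3j(j+1)(\delta/A)^{1/j}.$$

*Proof.* Suppose the set has measure $3j\sigma>0$. It cannot be covered by $j$ intervals of length $2\sigma$, so it contains points $s_0,\dots,s_j$ at mutual distances at least $\sigma$. Apply Rolle's theorem to the difference between $u$ and its Lagrange interpolation polynomial at these points. We obtain $\xi\in I$ with
$$A\le|u^{(j)}(\xi)|=j!\,\Bigl|\sum_{i=0}^j\frac{u(s_i)}{\prod_{i'\ne i}(s_i-s_{i'})}\Bigr|\le\frac{(j+1)!\,\delta}{\sigma^j}\le\frac{(j+1)^j\delta}{\sigma^j}.$$
Hence $\sigma\le(j+1)(\delta/A)^{1/j}$. ∎

Put $f_0=1$, and for $c=(c_0,\dots,c_n)\in\mathbb R^{n+1}$ let $g_c=\sum_{i=0}^nc_if_i$.

**Proposition 5.** *Let $x_0$ be $l$-nondegenerate. There are a ball $B$ centred at $x_0$, with $\overline{3B}\subset U$, and constants $C\ge1$ and $0<\rho\le1$, such that every $g_c$ is $(C,1/l)$-good on $3B$ and satisfies $\|g_c\|_B\ge\rho\|c\|$.*

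*Proof.* We show that on each small ball some directional derivative of $g_c$ is large everywhere, and then apply Lemma 4.

**Polynomials.** Let $\Delta$ be the unit ball of $\mathbb R^d$. For $G\in C^l(\overline\Delta)$ put
$$M(G)=\sup_{j,e}\ \sup_\Delta|\partial_e^jG|,\qquad \mu(G)=\sup_{j,e}\ \inf_\Delta|\partial_e^jG|,$$
where $0\le j\le l$ and $e$ runs over unit vectors. Then $M$ is a norm, $\mu$ is homogeneous, and $|\mu(G)-\mu(H)|\le M(G-H)$.

If $P$ is a nonzero polynomial of degree $j\le l$, then $\partial_e^jP$ is a nonzero constant for some $e$, so $\mu(P)>0$. By compactness of the unit sphere in the space of these polynomials, there is $\kappa=\kappa(d,l)\in(0,1)$ with
$$\mu(P)\ge2\kappa M(P)\qquad\text{whenever }\deg P\le l.\tag{4}$$

**Taylor approximation.** We may assume $\|c\|=1$. Let $B$ be a small ball centred at $x_0$, and let $B(y,r)\subset3B$; in particular $r\le1$. Put $G(z)=g_c(y+rz)$, and let
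$$P(z)=\sum_{|\beta|\le l}r^{|\beta|}\,\partial^\beta g_c(y)\,\frac{z^\beta}{\beta!}$$
be its Taylor polynomial at $0$.

The numbers $\partial^\beta g_c(x_0)$, $0\le|\beta|\le l$, do not all vanish. Indeed, if those with $|\beta|\ge1$ vanish, nondegeneracy gives $c_1=\dots=c_n=0$, and then $g_c=\pm1$. By compactness and continuity, $\max_{|\beta|\le l}|\partial^\beta g_c(y)|$ is bounded away from $0$ for $\|c\|=1$ and $y$ near $x_0$. Therefore
$$M(P)\ge\gamma r^l,$$
with one constant $\gamma>0$ for all $c,y,r$ and all sufficiently small $B$.

All derivatives of $G-P$ of order at most $l$ vanish at $0$. Those of order $l$ are $r^l\bigl(\partial^\beta g_c(y+rz)-\partial^\beta g_c(y)\bigr)$. By the mean value theorem and the continuity of the $l$-th derivatives of $f$,
$$M(G-P)\le\omega r^l,$$
where $\omega\to0$ as $B$ shrinks, uniformly in $c,y,r$.

Fix $B$ so small that $\omega\le\kappa\gamma$. Then $M(G-P)\le\kappa M(P)$. Together with (4), this gives $\mu(G)\ge\kappa M(P)>0$ and $\|G\|_\Delta<2M(P)$. So there are $j\le l$ and a unit vector $e$ with
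$$|\partial_e^jG|\ge\tfrac\kappa2\|G\|_\Delta>0\qquad\text{throughout }\Delta.$$

**Conclusion.** Let $0<\theta<\kappa/2$ and $Z=\{z\in\Delta:|G(z)|<\theta\|G\|_\Delta\}$. If $j=0$, then $Z$ is empty. If $j\ge1$, Lemma 4 shows that each chord of $\Delta$ parallel to $e$ meets $Z$ in a set of length at most
$$3j(j+1)(2\theta/\kappa)^{1/j}\le3l(l+1)(2\theta/\kappa)^{1/l}.$$
By Fubini's theorem, $|Z|\le C\theta^{1/l}|\Delta|$ with $C=C(d,l)$. For $\theta\ge\kappa/2$ the same bound is trivial once $C\ge(2/\kappa)^{1/l}$. Rescaling to $B(y,r)$ shows that $g_c$ is $(C,1/l)$-good on $3B$.

Finally, we saw that no $g_c$ with $c\ne0$ vanishes identically near $x_0$. So $c\mapsto\|g_c\|_B$ is a norm on $\mathbb R^{n+1}$, and equivalence of norms gives $\rho$. ∎

## 4. Proof of Theorem 1

Countably many of the balls given by Proposition 5 cover the set of nondegenerate points. It is also enough to treat $\varepsilon=1,\frac12,\frac13,\dots$. So fix $\varepsilon>0$ and one such ball $B$, with its constants $l,C,\rho$. We show that (1) has finitely many solutions for almost every $x\in B$. Put $N=n+1$.

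**The lattices.** For $s\in\mathbb Z_{\ge0}^n$ write $|s|=s_1+\dots+s_n$, and set
$$\eta_s=2^{-\varepsilon|s|/N},\qquad\lambda_0=2^{(1+\varepsilon)|s|}\eta_s,\qquad\lambda_i=2^{-s_i}\eta_s\quad(1\le i\le n).$$
Then
$$\lambda_0\lambda_1\cdots\lambda_n=1\qquad\text{and}\qquad\lambda_1,\dots,\lambda_n\le1.\tag{5}$$
Define $h_s(x)\in SL_N(\mathbb R)$ by
$$h_s(x)v=\bigl(\lambda_0\,g_v(x),\ \lambda_1v_1,\ \dots,\ \lambda_nv_n\bigr),\qquad v=(v_0,\dots,v_n).$$

We check the hypotheses of Theorem 3, with constants independent of $s$. Let $\dim V=k\ge1$. Let $A$ be an $N\times k$ integer matrix whose columns form a basis of $V\cap\mathbb Z^N$, and let $A_0,\dots,A_n$ be its rows. The rows of $h_s(x)A$ are
$$\lambda_0\sum_{i=0}^nf_i(x)A_i,\qquad\lambda_1A_1,\quad\dots,\quad\lambda_nA_n.$$
By the Cauchy–Binet formula, $D_V(x)$ is the Euclidean norm of the vector of $k\times k$ minors of this matrix. Only the top row depends on $x$, so each minor is of the form $g_c$.

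**Hypothesis (a).** There are at most $2^N$ minors. So for any ball $B'\subset3B$, some minor $g$ has $\|D_V\|_{B'}\le2^N\|g\|_{B'}$. Since $|g|\le D_V$, the inequality $D_V<\theta\|D_V\|_{B'}$ implies $|g|<2^N\theta\|g\|_{B'}$. By Proposition 5, $D_V$ is $(2^NC,1/l)$-good on $3B$.

**Hypothesis (b).** Since $A$ has rank $k$, there is $J\subset\{1,\dots,n\}$ of size $k-1$ such that the rows $A_j$, $j\in J$, are independent. The integers
$$c_i=\det\bigl(A_i,(A_j)_{j\in J}\bigr),\qquad0\le i\le n,$$
are not all zero, because the rows of $A$ span $\mathbb R^k$. The minor of $h_s(x)A$ on the rows $\{0\}\cup J$ is
$$\Bigl(\lambda_0\prod_{j\in J}\lambda_j\Bigr)g_c(x).$$
The factor in parentheses is at least $1$ by (5). Hence $\|D_V\|_B\ge\|g_c\|_B\ge\rho\ge\rho^k$.

**Borel–Cantelli.** Let
$$X_s=\{x\in B:\ \|h_s(x)v\|<2N\eta_s\text{ for some }v\in\mathbb Z^N\setminus\{0\}\}.$$
Theorem 3 gives
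$$|X_s|\le C''\eta_s^{2/(lN)}=C''\,2^{-2\varepsilon|s|/(lN^2)},$$
with $C''$ independent of $s$. This is summable over $s\in\mathbb Z_{\ge0}^n$. So almost every $x\in B$ lies in only finitely many $X_s$.

Now suppose that $v=(p,q)\ne0$ satisfies (1) at $x\in B$. Define $s$ by $2^{s_i}\le\max(1,|q_i|)<2^{s_i+1}$. Then $\Pi_+(q)\ge2^{|s|}$, so
$$\lambda_0|p+q\cdot f(x)|\le\eta_s\qquad\text{and}\qquad\lambda_i|q_i|<2\eta_s\quad(1\le i\le n).$$
Thus $x\in X_s$. Each $s$ arises from finitely many $q$, and each $q$ admits at most three values of $p$. So if (1) has infinitely many solutions at $x$, then $x$ lies in infinitely many $X_s$. Such points form a null set. ∎
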